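\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}

\begin{document}

\title[Measure, intervals and gaps of $L_2^*$]{On the measure, intervals and gaps of the second Lagrange spectrum $L_2^*$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The second Lagrange spectrum $L_2^*$ is the set of best constants of approximation of irrational numbers by rationals that are not their convergents. Moshchevitin showed that $[\frac32,2]\subset L_2^*\subset\{\frac1{\sqrt5}\}\cup[\frac23,2]$. Cheng, Erazo, Moreira and Vasconcelos proved that $L_2^*\cap[\frac23,\frac23+\varepsilon]$ has Hausdorff dimension $1$ for every $\varepsilon>0$.

We prove that $L_2^*$ contains all of $[\frac23,\frac23+\varepsilon]$ except for a set of Lebesgue measure at most $\exp(-c|\log\varepsilon|^{4/3})$, which is smaller than every power of $\varepsilon$ as $\varepsilon\to0$. We also prove that $L_2^*\supset[1,2]$. Finally, we exhibit a gap near $0.6724$, so that $L_2^*\neq\{\frac1{\sqrt5}\}\cup[\frac23,2]$.
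\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and statement of the results}

\subsection{The classical spectrum}

For an irrational number $\alpha=[a_0;a_1,a_2,\dots]$, let
$$k(\alpha)=\limsup_{q\to\infty,\ p\in\Z}\big(q|q\alpha-p|\big)^{-1}.$$
Only the convergents $p_n/q_n$ of $\alpha$ matter in this limit. The finite values of $k$ form the \emph{Lagrange spectrum} $L$. It begins with Markov's discrete sequence, which accumulates at $3$, and it ends with a half-line, as was discovered by Hall \cite{Hall}. The book \cite{CF} is a general reference. The passage between these two parts is gradual: writing $HD$ for Hausdorff dimension, Moreira \cite{M} proved that $HD(L\cap(-\infty,t))$ depends continuously on $t$. Yamada \cite{Y} has recently found intervals in $L$ below the half-line.

\subsection{Sums of continued fractions}

Large subsets of such spectra usually come from sums of Cantor sets. Hall's half-line rests on the following criterion (\cite{Hall}; see also \cite[Chapter 4]{CF}).

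\begin{theorem}[Hall]\label{thm:hall}
Let $\mathcal C$ be obtained from a compact interval $I$ by removing an open interval from its interior, doing the same in each of the two remaining closed intervals, and so on. Suppose that every removed interval is at most as long as each of the two intervals that its removal leaves. Then $\mathcal C+\mathcal C=I+I$.
\end{theorem}

For thinner regular Cantor sets whose dimensions add up to more than $1$, Moreira and Yoccoz \cite{MY} showed that the sum generically contains an interval. Algom, Rodriguez Hertz and Wang \cite{ARW} gave conditions under which the sum of a given pair has positive Lebesgue measure.

The work closest to our method is that of Shulga \cite{Sh}. Let $S(k)$ be the set of numbers in $[0,1]$ whose partial quotients are all at least $k$. Cusick \cite{Cu} had shown that $S(2)+S(2)=[0,1]$. Shulga proved that $S(k)+S(k)\supset[0,\frac1{k-1}]$, by choosing the partial quotients of the two summands alternately and greedily. His algorithm is studied further in \cite{GN}.

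\subsection{The second Lagrange spectrum $L_2^*$}

Moshchevitin \cite{Mos} introduced two spectra, $L_2$ and $L_2^*$, which measure approximation by non-convergents. For $L_2$ we refer to \cite{Sem,Gay,CEMV}. This paper is about the other one:
$$k_2^*(\alpha)=\limsup_{\substack{q\to\infty,\ p\in\Z\\ p/q\neq p_n/q_n\ \forall n}}\big(q|q\alpha-p|\big)^{-1},\qquad L_2^*=\{k_2^*(\alpha):\alpha\in\R\setminus\Q\}.$$
We use the normalization of \cite{CEMV}; the constants in \cite{Mos} are the reciprocals of these. Moshchevitin proved that $k_2^*(e)=\frac23$ and that
$$[\tfrac32,2]\subset L_2^*\subset\{\tfrac1{\sqrt5}\}\cup[\tfrac23,2].$$
In contrast with $L$, the dimension of this spectrum appears all at once \cite[Theorem 1.7]{CEMV}.

\begin{theorem}[Cheng--Erazo--Moreira--Vasconcelos]\label{thm:cemv}
The function $d_2^*(t)=HD(L_2^*\cap(-\infty,t))$ equals $0$ for $t\le\frac23$ and $1$ for $t>\frac23$.
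\end{theorem}

Their proof places sums of Cantor sets of dimension larger than $\frac12$ inside $L_2^*$, arbitrarily close to $\frac23$. Results such as those of \cite{ARW} address whether each of these sums has positive measure, but not what proportion of $[\frac23,\frac23+\varepsilon]$ is covered. Our main result says that this proportion tends to $1$, faster than any power of $\varepsilon$. We write $|X|$ for the outer Lebesgue measure of $X\subset\R$.

\begin{theorem}\label{thm:main}
There is $c>0$ such that, for all sufficiently small $\varepsilon>0$,
$$\big|\,[\tfrac23,\tfrac23+\varepsilon]\setminus L_2^*\,\big|\le\exp\big(-c\,|\log\varepsilon|^{4/3}\big).$$
In particular, $|L_2^*\cap(-\infty,\frac23+\varepsilon)|=\varepsilon-O_N(\varepsilon^N)$ for every $N$.
\end{theorem}

Thus $L_2^*$ has full Lebesgue density on the right of its first accumulation point. This contains the assertion $d_2^*(\frac23+\varepsilon)=1$, and the proof uses no dimension formula. At the other end of the spectrum, we double the length of Moshchevitin's interval.

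\begin{theorem}\label{thm:interval}
$[1,2]\subset L_2^*$.
\end{theorem}

These two theorems suggest the equality $L_2^*=\{\frac1{\sqrt5}\}\cup[\frac23,2]$. It is false, even up to a set of measure zero.

\begin{theorem}\label{thm:gap}
The spectrum $L_2^*$ does not meet the interval
$$\Big[\frac{704}{1047}+1.079\cdot10^{-10},\ \frac{704}{1047}+1.081\cdot10^{-10}\Big],\qquad\frac{704}{1047}=0.672397\ldots$$
\end{theorem}

Two questions remain open. We do not prove that $[\frac23,\frac23+\varepsilon]\subset L_2^*$ for some $\varepsilon>0$; by Theorem \ref{thm:gap}, such an $\varepsilon$ would be less than $0.006$. Nor do we determine the left endpoint of the last interval of $L_2^*$, which by the results above lies in $(0.6723,1]$.

Let us describe the proof of Theorem \ref{thm:main}. Near $\frac23$, the spectrum is governed by sums of two continued fractions whose partial quotients are large and \emph{even}. We choose the partial quotients alternately, as Shulga does, and follow a quantity, the height, which controls their size. Because of the parity condition a step may divide the height by a constant, and then the partial quotients may become too small. To compensate, we examine many candidates at each step. The $j$-th candidate doubles the height on a proportion of the parameters comparable to $1/j$, and these events are nearly independent. Since $\sum1/j$ diverges, it is very rare that all candidates fail. The construction breaks down only after $\gg|\log\varepsilon|$ such failures. The general scheme of renormalizing relative positions of two Cantor sets comes from \cite{MY}.

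\subsection{Structure of the paper}

Section 2 proves a measure estimate for sums of even continued fractions. In Section 3.1 we express $k_2^*$ through such continued fractions, and in Section 3.2 we deduce Theorem \ref{thm:main}. Sections 3.3 and 3.4 contain the proofs of Theorems \ref{thm:interval} and \ref{thm:gap}. Section 3.5 proves the independence estimate, Lemma \ref{lem:indep}, which is used in Section 2. All implied constants in the proofs are absolute.

\section{Proof of the measure estimate for sums of even continued fractions}

Let $E(K)$ be the set of infinite continued fractions $[m_0;m_1,m_2,\dots]$ in which every $m_i$, including $m_0$, is even and at least $K$. For odd $q\ge5$, put
\begin{equation}\label{eq:Fq}
F_q(\xi,\zeta)=\frac1q-\frac1{9\xi+3}-\frac1{q^2\zeta+q},\qquad T_q=\Big[\frac1{q+4},\frac1{q+2}\Big].
\end{equation}

\begin{theorem}\label{thm:sums}
There is $c>0$ such that, for all large odd $q$,
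$$\big|\,T_q\setminus\{F_q(\xi,\zeta):\xi,\zeta\in E(q+7),\ \zeta<\xi\}\,\big|\le|T_q|\exp\big(-c(\log q)^{4/3}\big).$$
\end{theorem}

Throughout this section $K$ is a large even integer, $k$ is the largest even integer with $10k^3\le\log K$, and $J=2^k$. Note that $J=K^{o(1)}$. The following lemma will be proved in Section 3.5.

\begin{lemma}\label{lem:indep}
Let $\lambda_1,\dots,\lambda_J\ge K$ and $\theta_1,\dots,\theta_J$ be real numbers. The set of $w\in[-1,1]$ such that
$$\frac{\lambda_j}{2j+w}+\theta_j\notin2\Z+\Big[\frac1{12j},\frac1{6j}\Big]\qquad\text{for all }1\le j\le J$$
has measure $O(e^{-k/70})$.
\end{lemma}

A \emph{chart} is a function of the form
$$F(\xi,\zeta)=r+\sigma\Big(\frac1{A^2(\xi+\beta)}+\frac1{B^2(\zeta+\gamma)}\Big),$$
where $r\in\R$, $\sigma=\pm1$, $A,B>0$ and $\beta,\gamma\in[0,1]$. For instance, $F_q$ is the chart with data $(r,\sigma,A,B,\beta,\gamma)=(\frac1q,-1,3,q,\frac13,\frac1q)$. Let $m,n$ be positive integers. By the identity
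$$\frac1{P+1/\xi}=\frac1P-\frac1{P^2(\xi+1/P)},$$
the function $F^{m,n}(\xi,\zeta)=F(m+1/\xi,n+1/\zeta)$ is again a chart, with data
\begin{equation}\label{eq:child}
\Big(F(m,n),\ -\sigma,\ A(m+\beta),\ B(n+\gamma),\ \frac1{m+\beta},\ \frac1{n+\gamma}\Big).
\end{equation}

To a number $\tau$ with $R:=\sigma(\tau-r)>0$ we attach
$$z=\frac1{A^2R},\qquad s=\frac1{ABR}=\frac AB\,z .$$
Suppose that $m,n$ are such that the numbers $u,v$ defined by
\begin{equation}\label{eq:uv}
u=m+\beta-z,\qquad y=\frac{A^2}{B^2}\,\frac{z(m+\beta)}u,\qquad v=y-n-\gamma
\end{equation}
are positive. We have $R-\frac1{A^2(m+\beta)}=\frac1{B^2y}$. Hence the quantities attached to the same $\tau$ in the chart $F^{m,n}$ are
$$R'=\frac1{B^2(n+\gamma)}-\frac1{B^2y}=\frac v{B^2y(n+\gamma)}>0$$
and, by \eqref{eq:child},
\begin{equation}\label{eq:new}
s'=\frac s{uv},\qquad z'=\frac{s^2}{u^2v}\Big(1-\frac vy\Big).
\end{equation}

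A \emph{cell} of the chart $F$ is an interval
$$I=\Big\{r+\frac\sigma{A^2z}:\ |z-l-\beta|\le1\Big\},$$
where the \emph{index} $l\ge K$ is an even integer. A cell is always considered together with its chart. Its \emph{height} is $h=\min_Is$. The cells of $F$ cover all $\tau$ with $z\ge K+2$. On a cell, $z$ and $s$ vary by a factor at most $1+3/K$, and $|I|=(2+O(1/K))A^{-2}z^{-2}$.

\begin{lemma}\label{lem:cover}
There is $\delta=O(e^{-k/70})$, depending only on $K$, with the following property. Let $I$ be a cell of $F$ with index $l$ and height $h\ge K^{2/3}$. Then $I$ is covered by finitely many cells of charts $F^{m,n}$, where $m,n$ are even, $m>l$ and $K\le n\le\frac32h^2$. These cells are divided into two families:
\begin{enumerate}
\item the \emph{rising} cells, with heights at least $\frac32h$ and total length at most $4|I|$;
\item the \emph{falling} cells, with heights at least $\frac1{10}h$ and total length at most $\delta|I|$.
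\end{enumerate}
\end{lemma}

\begin{proof}
Parametrize $I$ by $w=l+\beta-z\in[-1,1]$, and note that $|d\tau/dw|\le|I|$. For $1\le j\le J$ consider the candidate $m=l+2j$. For it, \eqref{eq:uv} gives $u=2j+w\in[1,3j]$ and
$$y=y_j(w)=\frac{\lambda_j}{2j+w}-\frac{\lambda_j}{l+2j+\beta},\qquad\lambda_j=\frac{A^2}{B^2}(l+2j+\beta)^2.$$
As $h=\frac AB(l+\beta-1)$ and $J=o(K)$, we have $K\le h^2\le\lambda_j\le\frac32h^2$. Moreover
\begin{equation}\label{eq:y}
\frac{h^2}{3J}\le\frac{s^2}u\le y_j\le\frac32h^2 .
\end{equation}

Call $\tau\in I$ \emph{good} if $y_j-\gamma\in2\Z+[\frac1{12j},\frac1{6j}]$ for some $j\le J$, and \emph{bad} otherwise. If $\tau$ is good, take such a $j$ and the even integer $n$ for which $v\in[\frac1{12j},\frac1{6j}]$. Then $uv\le\frac12$. If $\tau$ is bad, take $j=1$ and an even integer $n$ for which $v\in[1,3]$. Then $uv\le9$. In both cases \eqref{eq:y} and \eqref{eq:new} give
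$$K\le y-4\le n\le\tfrac32h^2,\qquad K+2\le\frac{h^2}{30J}\le z'\le18Jh^2 .$$
So $\tau$ lies in a cell $I'(\tau)$ of $F^{m,n}$. Since $m$, $n$ and $z'$ are bounded, only finitely many cells arise in this way. By \eqref{eq:new}, we have $s'\ge2h$ at a good point and $s'\ge h/9$ at a bad one. The height of $I'(\tau)$ is therefore at least $\frac32h$ or $\frac1{10}h$, respectively. Its length satisfies
\begin{equation}\label{eq:short}
|I'(\tau)|\le\frac3{A^2(m+\beta)^2z'^2}\le\frac{2|I|}{z'^2}\le h^{-3}|I| .
\end{equation}
In particular the union of the cells $I'(\tau)$ with $\tau$ good has measure at most $2|I|$.

By Lemma \ref{lem:indep}, the bad set has measure $O(e^{-k/70}|I|)$. The function $y_j$ is monotone, with total variation $2\lambda_j/(4j^2-1)\le h^2/j^2$. Hence the good set, and with it the bad set, is a union of $O(h^2+J)=O(h^2)$ intervals. By \eqref{eq:short}, the union of the cells $I'(\tau)$ with $\tau$ bad has measure
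$$O\big(e^{-k/70}|I|+h^2\cdot h^{-3}|I|\big)=O\big(e^{-k/70}|I|\big).$$
Finally, every finite family of intervals has a subfamily with the same union in which no point belongs to three members. Passing to such a subfamily separately for the good and for the bad points gives the rising and the falling cells.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sums}]
Let $K=q+7$. In the chart $F_q$, a point $\tau\in T_q$ has $R=\frac1q-\tau$, so that $\frac{2q}{q+2}\le q^2R\le4$. Therefore
$$z=\frac1{9R}\ge\frac{q^2}{36},\qquad s=\frac1{3qR}\ge\frac q{12},\qquad\frac{s^2}z=\frac1{q^2R}\le\frac12+\frac1q .$$
Call \emph{initial} the cells of $F_q$ that meet $T_q$. They cover $T_q$ and have lengths $O(q^{-4})$, so their total length is at most $2|T_q|$. Each of them has height $h\ge q/13$ and index $l>\frac32h^2$.

Apply Lemma \ref{lem:cover} to the initial cells, then to the resulting cells, and so on. If a cell has height less than $K^{2/3}$, call it \emph{terminal} and do not continue from it.

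Suppose that $\tau\in T_q$ lies in no terminal cell. Then there is an infinite sequence of cells containing $\tau$, starting with an initial one, each obtained from the preceding one by Lemma \ref{lem:cover}. Let $(m_i,n_i)_{i\ge0}$ be the pairs used, and put $\xi=[m_0;m_1,\dots]$ and $\zeta=[n_0;n_1,\dots]$. Both numbers belong to $E(K)$. For the initial cell we have $n_0\le\frac32h^2<l<m_0$, so $\zeta<\xi$. By \eqref{eq:child}, the chart reached after $i$ steps has $A\ge K^i$ and
$$r=F_q\big([m_0;m_1,\dots,m_{i-1}],[n_0;n_1,\dots,n_{i-1}]\big).$$
As $\tau$ lies in one of its cells, $|\tau-r|\le K^{-2i}$. Letting $i\to\infty$ gives $\tau=F_q(\xi,\zeta)$.

It remains to bound the total length of the terminal cells. If one of them is reached after $a$ rises and $b$ falls, then
$$(3/2)^a\,10^{-b}<13K^{2/3}/q<K^{-1/4}.$$
Thus $b\ge\frac1{10}\log K$. Also $a\le6b$, because $(3/2)^6>10$. For a given $b$ there are consequently at most $2^{7b+1}$ possible sequences of rises and falls. By Lemma \ref{lem:cover} and induction, the cells that follow one such sequence have total length at most $2|T_q|\,4^a\delta^b\le2|T_q|\,2^{12b}\delta^b$. The total length of the terminal cells is therefore at most
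$$4|T_q|\sum_{b\ge\frac1{10}\log K}(2^{19}\delta)^b .$$
For large $K$ we have $2^{19}\delta\le e^{-k/100}$, and $k\gg(\log K)^{1/3}$. This gives the stated bound.
\end{proof}

\section{The second Lagrange spectrum $L_2^*$}

\subsection{Formulas for $k_2^*$}

For $\alpha=[a_0;a_1,a_2,\dots]$, let $x_n=[0;a_{n+1},a_{n+2},\dots]$ and $y_n=[0;a_{n-1},\dots,a_1]$. Moshchevitin's formula (\cite{Mos}; see also \cite[Sections 1.3 and 3.1]{CEMV}), written in partial fractions, is
\begin{equation}\label{eq:mosh}
k_2^*(\alpha)=\limsup_{n\to\infty}\kappa_n,
\end{equation}
where
$$\kappa_n=\frac1{2+4x_n}+\frac1{2+4y_n}\qquad\text{if }a_n=1,$$
$$\kappa_n=\max\Big\{\frac1{a_n-1+x_n}+\frac1{1+y_n},\ \frac1{a_n-1+y_n}+\frac1{1+x_n}\Big\}\qquad\text{if }a_n\ge2.$$
In particular, $k_2^*(\alpha)$ depends only on the tail of the expansion of $\alpha$.

The next lemma uses the classical change of variables that relates the expansion of $e$ to that of $\frac{e+1}{e-1}=[2;6,10,\dots]$. Put
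$$\Phi(\xi,\eta)=\frac1{\eta-3}-\frac1{9\xi+3}.$$

\begin{lemma}\label{lem:even}
Let $\underline b=(b_i)_{i\ge1}$ be a sequence of even integers $b_i\ge6$, and let
$$\alpha(\underline b)=[0;1,1,\tfrac{b_1}2-1,1,1,\tfrac{b_2}2-1,\dots].$$
Put $\xi_i=[b_i;b_{i-1},\dots,b_1]$ and $\eta_i=[b_{i+1};b_{i+2},\dots]$. Then
$$k_2^*(\alpha(\underline b))=\frac23+2\limsup_{i\to\infty}\max\{\Phi(\xi_i,\eta_i),\Phi(\eta_i,\xi_i)\}.$$
\end{lemma}

\begin{proof}
Let $c_i=b_i/2-1$, $X=[c_i;1,1,c_{i-1},\dots,c_1,1,1]$ and $Y=[c_{i+1};1,1,c_{i+2},\dots]$. The identity $2[c;1,1,Z]+1=2c+2+\frac1{2Z+1}$ shows that $2X+1=\xi_i$ and $2Y+1=\eta_i$. The first term of the maximum defining $\kappa_n$ at the partial quotient $c_{i+1}$ is
$$\frac1{Y-1}+\frac1{1+[0;1,1,X]}=\frac23+\frac1{Y-1}-\frac1{9X+6}=\frac23+2\Phi(\xi_i,\eta_i).$$
Symmetrically, the second term at $c_i$ is $\frac23+2\Phi(\eta_i,\xi_i)$. At the two $1$'s between $c_i$ and $c_{i+1}$, the values of $\kappa_n$ are
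$$\frac23+\frac1{9Y+3}-\frac1{X+2}\qquad\text{and}\qquad\frac23+\frac1{9X+3}-\frac1{Y+2}.$$
These are smaller, respectively, than the two terms just computed. Now apply \eqref{eq:mosh}.
\end{proof}

The link with \eqref{eq:Fq} is the identity
\begin{equation}\label{eq:link}
\Phi(\xi,\,q+3+1/\zeta)=F_q(\xi,\zeta).
\end{equation}
For $q\ge5$, the function $g(z)=\frac1{9z+3}-\frac1{q^2z+q}$ has derivative $(qz+1)^{-2}-(3z+1)^{-2}<0$ on $(0,\infty)$. Since $F_q(\xi,\zeta)-F_q(\zeta,\xi)=g(\zeta)-g(\xi)$, we have, for $\xi,\zeta\in(0,\infty]$,
\begin{equation}\label{eq:order}
F_q(\zeta,\xi)\le F_q(\xi,\zeta)\iff\zeta\le\xi .
\end{equation}

\subsection{Density of $L_2^*$ at the point $\frac23$}

\begin{lemma}\label{lem:realize}
Let $q\ge5$ be odd, and let $\xi,\zeta\in E(q+7)$ satisfy $\zeta\le\xi$ and $\tau:=F_q(\xi,\zeta)\in T_q$. Then $\frac23+2\tau\in L_2^*$.
\end{lemma}

\begin{proof}
Write $\xi=[m_0;m_1,\dots]$ and $\zeta=[n_0;n_1,\dots]$. Let $\underline b$ be the concatenation of the words
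$$(m_i,\dots,m_1,m_0,\ q+3,\ n_0,n_1,\dots,n_i),\qquad i=1,2,\dots$$
Consider the values of $\Phi$ that occur in Lemma \ref{lem:even}. If the second argument begins with an entry other than $q+3$, it is at least $q+7$, so the value is at most $\frac1{q+4}\le\tau$. The central entry $q+3$ of the $i$-th word accounts for two further values. By \eqref{eq:link} they tend to $F_q(\xi,\zeta)=\tau$ and to $F_q(\zeta,\xi)$, which is at most $\tau$ by \eqref{eq:order}. Hence $k_2^*(\alpha(\underline b))=\frac23+2\tau$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The intervals $T_q$ with odd $q\ge\frac2\varepsilon-4$ cover $(0,\frac\varepsilon2]$. For small $\varepsilon$, their total length is at most $\frac12$ and all these $q$ exceed $1/\varepsilon$. By Lemma \ref{lem:realize} and Theorem \ref{thm:sums},
$$\big|\,[\tfrac23,\tfrac23+\varepsilon]\setminus L_2^*\,\big|\le2\sum_q|T_q|\exp\big(-c(\log q)^{4/3}\big)\le\exp\big(-c|\log\varepsilon|^{4/3}\big).$$
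\end{proof}

\subsection{The interval $[1,2]$}

Call a finite word \emph{admissible} if its letters lie in $\{1\}\cup\{4,5,6,\dots\}$, it begins and ends with $1$, and no two consecutive letters are both different from $1$.

\begin{lemma}\label{lem:thick}
For every $t\in[1,2]$ there are admissible words $w_i,w_i'$, with lengths tending to infinity, such that $[0;w_i]+[0;w_i']\to t$.
\end{lemma}

\begin{proof}
For an admissible word $w$, put $I(w,b)=\{[0;w,Z]:b\le Z\le\infty\}$. We start with $I(1,1)=[\frac12,1]$ and subdivide according to two rules.
\begin{itemize}
\item From $I(w,1)$ remove the points with $2<Z<\frac92$. This leaves $I(w1,1)$ and $I(w,\frac92)$.
\item From $I(w,m+\frac12)$, where $m\ge4$ is an integer, remove the points with $m+1<Z<m+\frac32$. This leaves $I(wm1,1)$ and $I(w,m+\frac32)$.
\end{itemize}
Let $\mathcal C$ be the limit set. If $Q$ is the denominator of $[0;w]$ and $w^T$ is the reversed word, then
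$$\big|[0;w,Z]-[0;w,Z']\big|=\frac1{Q^2}\Big|\frac1{Z+\beta}-\frac1{Z'+\beta}\Big|,\qquad\beta=[0;w^T].$$
Here $\beta\in[\frac12,1]$, because $w$ ends with $1$. The ratios of the lengths of the two remaining intervals to that of the removed one are
$$\frac{9+2\beta}{5+5\beta}\quad\text{and}\quad\frac{4+2\beta}5$$
for the first rule, and
$$\frac{m+\frac32+\beta}{m+\frac12+\beta}\quad\text{and}\quad2(m+1+\beta)$$
for the second. All four are at least $1$, so Theorem \ref{thm:hall} gives $\mathcal C+\mathcal C=[1,2]$.

A point of $\mathcal C$ either lies in $I(w,1)$ for arbitrarily long admissible words $w$, or lies in $I(w,m+\frac12)$ for one $w$ and all $m\ge4$. In the second case it equals $[0;w]$, which is the limit of $[0;w,m,1,\dots,1]$, with $m$ final ones, as $m\to\infty$. In both cases it is a limit of numbers $[0;w_i]$ with $w_i$ admissible and of length tending to infinity.
\end{proof}

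\begin{proof}[Proof of Theorem \ref{thm:interval}]
Given $t\in[1,2]$, write the words of Lemma \ref{lem:thick} as $w_i=1v_i$ and $w_i'=1v_i'$. We may assume that $v_i,v_i'$ are nonempty. Let the partial quotients of $\alpha$ be the concatenation of the words $(v_i')^T\,2\,v_i$. At the $i$-th letter $2$ we have
$$\kappa_n=\frac1{1+x_n}+\frac1{1+y_n}=[0;w_i]+[0;w_i']+o(1)=t+o(1).$$
There are three other kinds of positions.
\begin{itemize}
\item If $a_n=1$, then $\kappa_n\le1$.
\item If $a_n\ge4$ and both neighbours equal $1$, then $x_n,y_n\ge\frac12$, so $\kappa_n\le\frac27+\frac23<1$.
\item If $a_n\ge4$ is next to a $2$, then its other neighbour is $1$, so $\kappa_n\le\max\{\frac27+\frac34,\frac3{10}+\frac23\}=\frac{29}{28}$. This is less than the value at the neighbouring $2$, which is at least $\frac45+\frac12$.
\end{itemize}
Since $t\ge1$, formula \eqref{eq:mosh} gives $k_2^*(\alpha)=t$.
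\end{proof}

\subsection{A gap of $L_2^*$ near $\frac23$}

The following is a weak form of \cite[Lemma 1.8]{CEMV}. We include a short version of the argument given there.

\begin{lemma}\label{lem:pattern}
If $\frac23\le k_2^*(\alpha)<\frac{113}{168}=0.672619\ldots$, then $\alpha$ has the same tail as one of the numbers $\alpha(\underline b)$ of Lemma \ref{lem:even}.
\end{lemma}

\begin{proof}
Infinitely many $a_n$ are at least $2$, since otherwise $k_2^*(\alpha)=1/\sqrt5$. For a large $n$ with $a_n\ge2$, put $Y=a_n+x_n$ and $y=y_n$. Then
$$U:=\frac1{Y-1}+\frac1{1+y}<\frac{113}{168},$$
which forces $Y>6$ and $y>\frac13$. The first inequality shows that the partial quotient $2$ occurs only finitely often. The second then shows that $a_{n-1}=1$. Consequently
$$0<V:=\kappa_{n-1}=\frac1{2-y}-\frac1{Y+2}<\frac{113}{168}=\frac57-\frac1{24}.$$
If $y\ge\frac35$, this gives $Y<22$, and so
$$\frac1U+\frac1V=3-\frac{3(2y-1)}{Y+y}<3-\frac3{113}=2\cdot\frac{168}{113},$$
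a contradiction. Hence $\frac12<y<\frac35$, which means that $a_{n-1}=a_{n-2}=1$ and $a_{n-3}\ge2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gap}]
Since $\frac{704}{1047}=\frac23+\frac2{349}$, we must exclude the equality $k_2^*(\alpha)=\frac23+2\tau$ with
\begin{equation}\label{eq:tau}
5.395\cdot10^{-11}\le\tau-\frac1{349}\le5.405\cdot10^{-11}.
\end{equation}
Suppose that it holds. By Lemma \ref{lem:pattern} we may apply Lemma \ref{lem:even}. Shift $\underline b$ along positions that realize the upper limit, pass to a subsequence converging in $\{6,8,\dots,\infty\}^{\Z}$, and reverse the limit if necessary. We obtain a sequence $(b_i)_{i\in\Z}$ such that $\xi_i=[b_i;b_{i-1},\dots]$ and $\eta_i=[b_{i+1};b_{i+2},\dots]$ satisfy
$$\Phi(\xi_{-1},\eta_{-1})=\tau,\qquad\max\{\Phi(\xi_i,\eta_i),\Phi(\eta_i,\xi_i)\}\le\tau\quad(i\in\Z).$$
Here $1/\infty=0$, and we have used the continuity of $\Phi$ on $[6,\infty]^2$.

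As $\Phi$ increases in its first variable, $\mu=\min\{\xi_i,\eta_i\}$ satisfies $\Phi(\mu,\mu)\le\tau$. The function $z\mapsto\Phi(z,z)$ decreases, and $\Phi(313,313)>0.00287>\tau$. So $\mu>313$, and $b_i\ge314$ for every $i$. It follows that $\xi=[b_{-1};b_{-2},\dots]$ and $\zeta=[b_1;b_2,\dots]$ belong to
$$W=\{\infty\}\cup\bigcup_{m\ge314,\ m\text{ even}}\Big[m,m+\frac1{314}\Big].$$
Since $\frac1{b_0-3}\ge\tau>\frac1{349}$, the number $q=b_0-3$ is an odd integer with $311\le q\le347$. By \eqref{eq:link} and \eqref{eq:order}, we have $F_q(\xi,\zeta)=\tau$ and $\zeta\le\xi$.

Solving for $\xi$ gives
$$\xi=\frac19\Big(\frac1q-\tau-\frac1{q^2\zeta+q}\Big)^{-1}-\frac13 .$$
This is monotone in $\tau$ and in $\zeta\in[314,\infty]$. Evaluating it at the endpoints, with $\tau$ as in \eqref{eq:tau}, and rounding outwards, we find that $\xi$ lies in the following intervals.
{\small
$$\begin{array}{c|c||c|c||c|c}
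q&\xi&q&\xi&q&\xi\\\hline
347&[6727.6,\ 6738.5]&333&[806.7,\ 807.0]&319&[412.0037,\ 412.1]\\
345&[3344.2,\ 3347.0]&331&[712.7,\ 712.9]&317&[383.8,\ 383.9]\\
343&[2216.4,\ 2217.7]&329&[637.5,\ 637.7]&315&[358.9,\ 359.0]\\
341&[1652.5,\ 1653.3]&327&[576.04,\ 576.2]&313&[336.8,\ 336.9]\\
339&[1314.2,\ 1314.7]&325&[524.7,\ 524.9]&311&[317.0,\ 317.1]\\
337&[1088.6,\ 1089.0]&323&[481.4,\ 481.5]&&\\
335&[927.5,\ 927.8]&321&[444.2,\ 444.3]&&
\end{array}$$}
Since $\frac1{314}<0.0032$, only the intervals for $q=347$ and $q=345$ meet $W$. This leaves seven pairs $(q,m)$ for which $\xi\in[m,m+\frac1{314}]$ is possible. For each of them we bound
$$\zeta=\frac1{q^2}\Big(\frac1q-\tau-\frac1{9\xi+3}\Big)^{-1}-\frac1q$$
in the same way.
{\small
$$\begin{array}{c|c||c|c}
(q,m)&\zeta&(q,m)&\zeta\\\hline
(347,6728)&[9140,\ 9230]&(347,6736)&[404.7,\ 404.9]\\
(347,6730)&[1428.02,\ 1429.98]&(347,6738)&[326.7,\ 326.9]\\
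(347,6732)&[774.7,\ 775.3]&(345,3346)&[484.2,\ 485.2]\\
(347,6734)&[531.6,\ 531.95]&&
\end{array}$$}
The pair $(347,6728)$ contradicts $\zeta\le\xi$. The other six contradict $\zeta\in W$.
\end{proof}

\subsection{The independence estimate}

We now prove Lemma \ref{lem:indep}, with $K,k,J$ as in Section 2. We first show that any $k$ of the functions $\lambda_j/(2j+w)$ are nearly independent modulo $2$. We then truncate the inclusion--exclusion formula, as in Brun's pure sieve.

Let $S\subset\{1,\dots,J\}$ have between $1$ and $k$ elements, let $n_j$, $j\in S$, be nonzero integers, and put $\phi(w)=\sum_{j\in S}n_j\lambda_j/(2j+w)$. We claim that
\begin{equation}\label{eq:osc}
\int_{-1}^1e^{i\pi\phi(w)}\,dw=O\big(kK^{-1/(4k)}\big)=O\big(e^{-2k^2}\big).
\end{equation}
Indeed, $\phi'(w)=N(w)/\prod_{j\in S}(2j+w)^2$, where $N$ is a polynomial of degree less than $2k$. For a fixed $j_0\in S$ we have
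$$|N(-2j_0)|=|n_{j_0}|\,\lambda_{j_0}\prod_{j\in S\setminus\{j_0\}}(2j-2j_0)^2\ge K.$$
Let $\rho=K^{-1/(4k)}$, and discard from $[-1,1]$ the points within distance $\rho$ of the real part of a complex root of $N$. The discarded set has measure at most $4k\rho$. For any remaining $w$ and any root $\omega$,
$$|-2j_0-\omega|\le|w-\omega|+3J\le\frac{4J}\rho\,|w-\omega| .$$
Factoring $N$, we get $|N(w)|\ge K(\rho/4J)^{2k}$. Since $k\log J=o(\log K)$, it follows that
$$|\phi'(w)|\ge K\Big(\frac\rho{12J^2}\Big)^{2k}=K^{1/2}(12J^2)^{-2k}\ge K^{1/4}.$$
The rational function $\phi''$ has at most $3k$ zeros. So the remaining set splits into $O(k)$ intervals on which $\phi'$ is monotone. Integration by parts bounds the integral over each of them by $O(K^{-1/4})$. This proves the first estimate in \eqref{eq:osc}, and the second follows from $\log K\ge10k^3$.

Let $f_j$ be the $2$-periodic symmetric tent function of height $1$ supported on $2\Z+[\frac1{12j},\frac1{6j}]$. Its mean is $\mu_j=\frac1{48j}$. When it is translated so as to peak at $0$, its Fourier coefficients are nonnegative and add up to $1$. Hence $f_j(y)=\sum_n\hat f_j(n)e^{i\pi ny}$ with $\sum_n|\hat f_j(n)|=1$. Put $g_j(w)=f_j\big(\frac{\lambda_j}{2j+w}+\theta_j\big)$. Expanding in Fourier series and applying \eqref{eq:osc} to every nonconstant term gives
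\begin{equation}\label{eq:moments}
\frac12\int_{-1}^1\prod_{j\in S}g_j(w)\,dw=\prod_{j\in S}\mu_j+O\big(e^{-2k^2}\big)\qquad(\#S\le k).
\end{equation}

Since $k$ is even, the Bonferroni inequalities give, for $t_1,\dots,t_J\in[0,1]$,
$$\prod_{j}(1-t_j)\le\sum_{\#S\le k}(-1)^{\#S}\prod_{j\in S}t_j\le\prod_j(1-t_j)+\frac{(t_1+\dots+t_J)^{k+1}}{(k+1)!}.$$
Apply the first inequality to $t_j=g_j(w)$, integrate using \eqref{eq:moments}, and then apply the second to $t_j=\mu_j$. There are at most $(J+1)^k\le e^{k^2}$ sets $S$. With $\Lambda=\mu_1+\dots+\mu_J$, we obtain
$$\frac12\int_{-1}^1\prod_{j=1}^J(1-g_j(w))\,dw\le e^{-\Lambda}+\frac{\Lambda^{k+1}}{(k+1)!}+O\big(e^{-k^2}\big).$$
As $\log J\le48\Lambda\le1+\log J$ and $J=2^k$, we have $\frac k{70}\le\Lambda\le\frac k{20}$. The second term on the right is thus at most $(e/20)^{k+1}$, and the whole right-hand side is $O(e^{-k/70})$. The integrand is nonnegative, and it equals $1$ on the set considered in Lemma \ref{lem:indep}. This proves the lemma. \qed

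\end{document}
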